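\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ul}{\underline}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\operatorname{opt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Random and Optimal Sorting by Placement and Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sorting procedure called homing, one repeatedly takes a misplaced item and
inserts it at its final position, while the items it passes slide over by one.
Elizalde and Winkler found the worst-case length of this procedure and asked how it
behaves on random permutations. We answer their question for random and for optimal
choices of the items.

With random choices, the expected number of steps from any permutation is exactly a sum
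of $n-1$ harmonic numbers, and its average over all permutations is
$(n+1)H_n-2n\sim n\ln n$. The previous bound was quadratic. With optimal choices,
almost every permutation takes exactly $n-L$ steps, where $L$ is the length of its
longest increasing subsequence; so the optimum has Tracy--Widom fluctuations. Every
permutation can be sorted in at most $\frac32(n-L)$ steps, and the constant is sharp.
\end{abstract}

\section{The Problem}

Write $\pi\in S_n$ as the row $\pi(1),\dots,\pi(n)$, so that the number $i$ stands in
position $\pi^{-1}(i)$. The number $i$ is {\em home} if it stands in position $i$. To
{\em place} a number that is not home, we lift it out and reinsert it at its home; each
number that it passes moves one position the other way. {\em Homing} consists of making
placements until the row is sorted, as in
$$
5\ul{3}142\ \to\ \ul{5}1342\ \to\ 134\ul{2}5\ \to\ 12345 .
$$
A placement can undo earlier work. Here the second step knocks both 3 and 4 out of their
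homes. Homing nevertheless always ends, though its length depends heavily on the choices made.

In {\em random homing}, each step places a number chosen uniformly from those that are
not home. Let $N(\pi)$ be the number of steps this takes, and let $\opt(\pi)$ be the
fewest placements that can sort $\pi$. Our question is: how large are $N(\pi)$ and
$\opt(\pi)$ for a typical permutation?

\section{History}

Homing originated with Barry Cipra and Loren Larson, as a variant of Conway's game
Topswops. Elizalde and Winkler \cite{EW} proved Larson's conjecture that it never lasts
more than $2^{n-1}-1$ steps. For random homing they showed that
$\E N(\pi)\le\frac14(n^2+n-2)$. For optimal homing they showed that
\begin{equation}\label{eq:EW}
n-L(\pi)\ \le\ \opt(\pi)\ \le\ n-1,
\end{equation}
where $L(\pi)$ is the length of a longest increasing subsequence of $\pi$. The lower
bound holds because the numbers that are never placed keep their relative order. It is
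not always attained: $41352$ needs three steps. Their paper ends by asking for the
precise behavior of optimal, pessimal and random homing on random permutations. We treat
the first and the last of these.

Later work by McKinley \cite{Mc} and Parlett \cite{P} concerns rules that always move
the first number in the row. We know of no improvement to the bounds above.

The quantity $n-L(\pi)$ is the {\em Ulam distance} from $\pi$ to the identity
\cite[Chapter 6]{D}. It is the number of steps needed when a number may be reinserted
wherever we like. Its distribution was found by Baik, Deift and Johansson \cite{BDJ}:
for uniform $\pi\in S_n$, the variable $(L(\pi)-2\sqrt n)/n^{1/6}$ converges, in
distribution and with all moments, to the GUE Tracy--Widom law, whose mean is
$-1.77\ldots$. Thus (\ref{eq:EW}) leaves the typical saving $n-\opt(\pi)$ anywhere
between 1 and about $2\sqrt n$.

We will also need to know the shape of a longest increasing subsequence. The study of
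its distance from the diagonal goes back to Johansson \cite{J}. The dyadic argument that
we use is in the spirit of \cite{BSS,HS}, and the use of the negative Tracy--Widom mean to
keep a long path out of a thin strip is standard (see \cite{BGHH}). We prove the
particular statements that we need.

\section{Outline}

Section~\ref{sec:random} gives an exact formula for $\E N(\pi)$, valid for every $\pi$.
From it we obtain the worst case and the average case in closed form. Both are
$n\ln n+O(n)$, and the fluctuations of $N$ are $O(n)$.

In Section~\ref{sec:fast} we find a criterion for when a set of numbers can be moved with
one placement each, and deduce that $\opt(\pi)\le\frac32(n-L(\pi))$. In
Section~\ref{sec:typical} we use the criterion to prove that $\opt(\pi)=n-L(\pi)$ for
almost every $\pi$.

Section~\ref{sec:final} lists some questions that remain. Three lemmas about random
permutations, in which homing plays no part, are proved in the Appendix.

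\section{Random Homing}\label{sec:random}

For $1\le k<n$, cut the row between positions $k$ and $k+1$, and let
$$
h_k(\pi)=|\{j\le k:\pi(j)>k\}|=|\{j>k:\pi(j)\le k\}|
$$
be the number of entries that must cross the cut in each direction. These are the heights
of a well-known Motzkin path attached to $\pi$ (see \cite{GP}), and $2\sum_k h_k$ is
Spearman's footrule \cite{DG}. Put $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$.

\begin{theorem}\label{thm:random}
For every $\pi\in S_n$,
$$
\E N(\pi)=\sum_{k=1}^{n-1}H_{h_k(\pi)} ,
$$
and the standard deviation of $N(\pi)$ is less than $1.3\,n$.
\end{theorem}

Let $c_k(\pi)\in\{0,1,2\}$ count how many of the two conditions $\pi(k)>k$ and
$\pi(k+1)\le k$ hold. A misplaced number is counted by exactly one $c_k$, namely at the
adjacent cut on the side of its home. So $\nu(\pi)=\sum_k c_k(\pi)$ is the number of
available placements.

\begin{lemma}\label{lem:cut}
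Exactly $c_kh_k$ of the available placements lower $h_k$ by one. The others leave it unchanged.
\end{lemma}

\begin{proof}
The set of numbers to the left of the cut changes only if the placed number crosses the
cut. There are $h_k$ placements that cross it to the right. Each removes a number
greater than $k$ from this set and brings in $\pi(k+1)$. So all of them lower $h_k$ if
$\pi(k+1)\le k$, and none of them changes it otherwise. Likewise, each of the $h_k$
placements that cross to the left brings in a number at most $k$ and removes $\pi(k)$.
This lowers $h_k$ exactly when $\pi(k)>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\pi=\pi_0,\pi_1,\dots,\pi_N$ be the successive permutations. Recall that $N$ is
bounded \cite{EW}. For $t<N$, let $\Delta_{k,t}$ be the decrease in $H_{h_k}$ from
$\pi_t$ to $\pi_{t+1}$. By Lemma~\ref{lem:cut}, given the past, $\Delta_{k,t}$ equals
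$1/h_k$ with probability $c_kh_k/\nu$ and is otherwise 0. Its conditional mean is
therefore $c_k(\pi_t)/\nu(\pi_t)$. This is true also when $h_k=0$, since then $c_k=0$. Hence
$$
Z_k=\sum_{t<N}\left(\frac{c_k(\pi_t)}{\nu(\pi_t)}-\Delta_{k,t}\right)
$$
is a sum of martingale differences. Since $h_k$ descends to 0 in unit steps, we have
$\sum_t\Delta_{k,t}=H_{h_k(\pi)}$ and
$$
\E Z_k=0,\qquad
\E Z_k^2\le\E\sum_t\Delta_{k,t}^2=\sum_{j=1}^{h_k(\pi)}\frac1{j^2}<1.3^2 .
$$
Now $\sum_k c_k/\nu=1$ at every step, so $\sum_kZ_k=N-\sum_kH_{h_k(\pi)}$. Taking means
gives the formula, and the triangle inequality in $L^2$ gives the bound.
\end{proof}

For instance, $231$ has $h_1=h_2=1$, and it is sorted in one, two or three steps with
equal probability.

\begin{corollary}\label{cor:random}
The maximum of $\E N(\pi)$ over $S_n$ is $(n+1)H_{\lfloor n/2\rfloor}-2\lfloor n/2\rfloor$,
and the average is
$$
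(n+1)H_n-2n .
$$
For a uniformly random starting permutation, $\E\,|N-n\ln n|=O(n)$.
\end{corollary}

\begin{proof}
We have $h_k\le\min(k,n-k)$, with equality for all $k$ in the reverse permutation. The
maximum follows from $\sum_{k=1}^jH_k=(j+1)H_j-j$.

For uniform $\pi$, and with $l=n-k$, the probability that $h_k=j$ is
$\binom kj\binom lj/\binom nl$. Differentiating Vandermonde's identity
$\sum_j\binom kj\binom{l+x}{l-j}=\binom{n+x}{l}$ at $x=0$ gives
$$
\sum_j\binom kj\binom lj(H_l-H_j)=\binom nl(H_n-H_k).
$$
Thus the mean of $H_{h_k}$ is $H_k+H_{n-k}-H_n$. Summing over $k$ gives the average.

The maximum and the average are both $n\ln n+O(n)$, so the mean absolute deviation of
$\sum_kH_{h_k}$ over $S_n$ is $O(n)$. The bound on the standard deviation in
Theorem~\ref{thm:random} now gives the last assertion.
\end{proof}

The average is exactly half the mean number of comparisons made by Quicksort \cite{K}.

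\section{Fast Homing}\label{sec:fast}

To sort in $n-L(\pi)$ steps, we must leave a longest increasing subsequence alone and
move every other number just once. We have no say in where a number lands, so we must
choose the moment to place it.

Fix an increasing subsequence of $\pi$. Call its members {\em anchors} and the other
numbers {\em movers}, and let $X_0$ be the set of movers. Give each mover $u$ two
symbols, a {\em tail} $u^-$ and a {\em head} $u^+$. A {\em layout} is a row of all the
anchors, tails and heads that spells $\pi$ when the heads are deleted and spells the
identity when the tails are deleted. For $53142$ with anchors 1 and 4, one layout is
$$
5^-\ \ 3^-\ \ \ul{1}\ \ 2^+\ \ 3^+\ \ \ul{4}\ \ 2^-\ \ 5^+ .
$$
The anchors divide a layout into {\em gaps}. The tails in a gap and their order are
prescribed, and so are the heads, but the two sequences may be interleaved in any way.

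A mover is {\em rightward} if its tail precedes its head, and {\em leftward} otherwise.
We say that a mover $v$ {\em covers} a mover $u\ne v$ if $u^+$ lies between $v^-$ and
$v^+$. Since the heads are in increasing order, a rightward mover covers only smaller
movers, and a leftward mover covers only larger ones.

For $X\subseteq X_0$, let $\pi_X$ be the permutation spelled by the anchors, the tails of
the movers in $X$, and the heads of the other movers. Thus $X$ is the set still waiting
to move, $\pi_{X_0}=\pi$, and $\pi_\emptyset$ is the identity. Define the {\em flux} at a
mover $u$ by
$$
f_X(u)=|\{\text{rightward }v\in X\text{ covering }u\}|
      -|\{\text{leftward }v\in X\text{ covering }u\}| .
$$
Starting from the identity and returning the members of $X\setminus\{u\}$ to their tails
one at a time, we see that
\begin{equation}\label{eq:flux}
u\text{ stands in position }u+f_X(u)\text{ of }\pi_{X\setminus\{u\}} .
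\end{equation}
So if $u\in X$ and $f_X(u)=0$, the passage from $\pi_X$ to $\pi_{X\setminus\{u\}}$ is
either a placement or no change at all.

Everything has a {\em mirror image}, obtained by reversing the row and replacing each $i$
by $n+1-i$. This preserves $\opt$ and $L$, exchanges leftward and rightward, and negates
all fluxes.

The next lemma is our main tool. For movers that all travel the same way, it reduces the
problem of timing to checking signs at the start and at the finish.

\begin{lemma}\label{lem:sweep}
Let $A\subseteq X\subseteq X_0$, and suppose that either
\begin{enumerate}
\item every $u\in A$ is rightward and satisfies $f_X(u)\ge0\ge f_{X\setminus A}(u)$, or
\item every $u\in A$ is leftward and satisfies $f_X(u)\le0\le f_{X\setminus A}(u)$.
\end{enumerate}
Then at most $|A|$ placements take $\pi_X$ to $\pi_{X\setminus A}$.
\end{lemma}

\begin{proof}
By symmetry we may assume the first case, and we use induction on $|A|$. The largest
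member $u$ of $A$ is covered by no member of $A$. So $f_X(u)=f_{X\setminus A}(u)$, and
both must be 0.

We can therefore let $v$ be the {\em smallest} member of $A$ with $f_X(v)=0$, and pass to
$\pi_{X\setminus\{v\}}$ in at most one step. The flux at the larger members of $A$ does
not change. The flux at the smaller members was at least 1 and drops by at most 1. Hence
the hypothesis holds for $A\setminus\{v\}\subseteq X\setminus\{v\}$.
\end{proof}

We call this sequence of placements a {\em sweep} of $A$.

\begin{corollary}\label{cor:finish}
If $f_X(u)\le0$ for all $u\in X$, or $f_X(u)\ge0$ for all $u\in X$, then $\pi_X$ can be
sorted in at most $|X|$ steps.
\end{corollary}

\begin{proof}
In the first case, sweep all the leftward members of $X$. This is allowed because only
rightward movers remain afterward, so that every flux is nonnegative. Then sweep the
rightward members, after which every flux is 0. The second case is the mirror image.
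\end{proof}

\begin{theorem}\label{thm:ulam}
Every $\pi\in S_n$ satisfies $\opt(\pi)\le\frac32(n-L(\pi))$. Equality holds for
arbitrarily large values of $n-L(\pi)$.
\end{theorem}

\begin{proof}
Take a longest increasing subsequence as the anchors, and take any layout. By symmetry we
may assume that at most half of the $n-L(\pi)$ movers are leftward.

Let $u$ be the smallest leftward mover. No leftward mover covers it, so
$f_{X_0}(u)\ge0$. By (\ref{eq:flux}), at least $u-1$ anchors and tails precede $u^+$.
Transfer the symbol $u^-$ to a point before $u^+$ that is preceded by exactly $u-1$
anchors and tails. The result is a layout for the permutation obtained by placing $u$ (or
for the same permutation, if $u$ was home), and it has one leftward mover fewer.

After at most $\frac12(n-L(\pi))$ such steps all movers are rightward. Then
Corollary~\ref{cor:finish} finishes the job in at most $n-L(\pi)$ more.

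For equality, take a direct sum of copies of $41352$. The blocks never interact, and each
contributes 3 to $\opt(\pi)$ and 2 to $n-L(\pi)$.
\end{proof}

\section{The Typical Case}\label{sec:typical}

From now on $\pi$ is uniform in $S_n$, and ``with high probability'' means with
probability tending to 1 as $n\to\infty$.

\begin{theorem}\label{thm:main}
With high probability, $\opt(\pi)=n-L(\pi)$.
\end{theorem}

So for almost every permutation, being forced to insert each number at its home costs
nothing. Combining this with \cite{BDJ} gives the limit law.

\begin{corollary}
The variable $(n-2\sqrt n-\opt(\pi))/n^{1/6}$ converges in distribution to the GUE
Tracy--Widom law.
\end{corollary}

Corollary~\ref{cor:finish} does not apply directly, because a longest increasing
subsequence wanders to both sides of the diagonal, which gives the flux both signs. We
will prepare for it with two sweeps. A leftward sweep makes the flux nonnegative except
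very near the two ends of the row. A rightward sweep then makes it nonpositive
everywhere. For the second sweep to succeed, some leftward movers must be held in reserve
during the first.

Throughout, $n$ is large, implied constants are absolute, and
$$
p=\lceil n^{0.45}\rceil,\qquad m=\sqrt n\,\ln n,\qquad M=\sqrt n\,\ln^2n .
$$
For intervals $I$ and $J$ in $\{1,\dots,n\}$, the {\em box} $I\times J$ consists of the
numbers in $J$ whose positions lie in $I$. Given a longest increasing subsequence
$s_1<\dots<s_L$, we adjoin $s_0=0$ and $s_{L+1}=n+1$, standing in positions 0 and $n+1$.
We write $d(s)=\pi^{-1}(s)-s$.

\begin{lemma}\label{lem:box}
With high probability the following holds for every box $I\times J$, where
$\alpha=|I||J|/n$. The box contains between $\alpha/2-O(\ln n)$ and $2\alpha+O(\ln n)$
numbers, and its longest increasing subsequence has length
$2\sqrt\alpha+O(\alpha^{1/4}\sqrt{\ln n}+\ln n)$.
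\end{lemma}

\begin{lemma}\label{lem:slope}
If the conclusion of Lemma~\ref{lem:box} holds, then for every longest increasing
subsequence and all $0\le i<j\le L+1$, both $s_j-s_i$ and $\pi^{-1}(s_j)-\pi^{-1}(s_i)$ equal
$$
\tfrac12\ell\sqrt n+O\big((\ell\sqrt n)^{3/4}m^{1/4}+m\big),\qquad\text{where }\ell=j-i .
$$
\end{lemma}

\begin{lemma}\label{lem:ends}
With high probability, $\pi$ has a longest increasing subsequence such that
\begin{enumerate}
\item $s_1$ and $\pi^{-1}(s_1)$ exceed $5p$, while $s_L$ and $\pi^{-1}(s_L)$ are less than $n+1-5p$;
\item some member $s\le n^{0.55}$ has $d(s)\le-\sqrt n\ln^3n$, and some member
$s'\ge n+1-n^{0.55}$ has $d(s')\ge\sqrt n\ln^3n$.
\end{enumerate}
\end{lemma}

These three lemmas are proved in the Appendix. The rest of this section is deterministic.
We assume their conclusions and take the subsequence of Lemma~\ref{lem:ends} as the anchors.

By Lemma~\ref{lem:box}, $L\le3\sqrt n$. Also, a box whose sides are both $O(n^{0.6})$
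contains only $O(n^{0.2})$ numbers, which is much less than $p$. We call such a box
{\em small}. By Lemma~\ref{lem:slope}, consecutive anchors differ by $O(m)$ in both value
and position, and
\begin{equation}\label{eq:dslope}
|d(s_j)-d(s_i)|\le(s_j-s_i)/1000+O(m)\qquad(0\le i<j\le L+1).
\end{equation}

We choose the layout as follows. In the first gap put the heads of $1,\dots,2p$, then all
the tails, and then the remaining heads. Arrange the last gap in the mirror-image way, so
that the heads of the $2p$ largest numbers follow all the tails. In every other gap, keep
the heads together in one run. These requirements, and all our assumptions, are preserved
by taking the mirror image. Writing $f_i$ for $f_{X_i}$, we may therefore suppose that
$$
V=\{u\in X_0:f_0(u)\le0\}
$$
contains at least half of the movers.

Let $q(u)$ be the number of anchors and tails that precede $u^+$. A mover $v<u$ covers
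$u$ exactly when $\pi^{-1}(v)>q(u)$, and a mover $v>u$ covers $u$ exactly when
$\pi^{-1}(v)\le q(u)$. By (\ref{eq:flux}),
\begin{equation}\label{eq:q}
f_0(u)=\begin{cases}q(u)-u&\text{if $u$ is rightward,}\\ q(u)-u+1&\text{if $u$ is leftward.}\end{cases}
\end{equation}
It follows that $1,\dots,2p\in V$. It also follows that $f_0$ is nonincreasing along each
run of heads, so $V$ is a union of at most $L+3$ intervals.

If $u^+$ lies in the gap following $s_i$, then $u=s_i+O(m)$ and $f_0(u)=d(s_i)+O(m)$.
Since $d(s_0)=d(s_{L+1})=0$, inequality (\ref{eq:dslope}) gives, for all movers $u$ and $v$,
\begin{equation}\label{eq:fslope}
|f_0(u)-f_0(v)|\le\frac{|u-v|}{1000}+O(m),\qquad
|f_0(u)|\le\frac{\min(u,n-u)}{1000}+O(m).
\end{equation}
In particular $q(u)\le2n^{0.6}$ if $u\le n^{0.6}$, and $q(u)\ge n-2n^{0.6}$ if
$u\ge n-n^{0.6}$. Moreover $n-q(u)\ge(n-u)/2$ if $u\le n-M$.

For a mover $u$, let $k(u)$ be the number of members of $V$ less than $u$, and let
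$t(u)=\min(k(u),n-u)$.

\begin{lemma}\label{lem:initial}
Every mover $u>2p$ satisfies
$$
f_0(u)\ge2p-1-k(u)\qquad\text{and}\qquad f_0(u)\ge-t(u)/1000-O(m).
$$
If $u\ge n^{0.6}$, then $k(u)\ge\sqrt n\ln^3n$.
\end{lemma}

\begin{proof}
At least $5p$ tails precede the head of $2p+1$, so $f_0(2p+1)>0$. Let $y$ be the largest
mover with $y\le u$ and $f_0(y)>0$, and let $r$ be the number of movers in $(y,u]$. These
movers lie in $V$ and exceed $2p$, so $r\le k(u)+1-2p$. By (\ref{eq:q}), $q(y)-y\ge0$.
From one mover $v$ to the next, $q(v)-v$ drops by at most 1, because the anchors in
between add equally to both terms. Hence $f_0(u)\ge-r$, which proves the first inequality.

Next, $u-y\le r+L\le k(u)+L$. So the first part of (\ref{eq:fslope}) gives
$f_0(u)\ge-k(u)/1000-O(m)$, and the second part gives the same bound with $n-u$ in place
of $k(u)$.

Finally, let $u_0$ be the first mover above the anchor $s$ of Lemma~\ref{lem:ends}. Then
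$2p<u_0\le s+L<n^{0.6}$, and $f_0(u_0)=d(s)+O(m)\le-\sqrt n\ln^3n+O(m)$. The inequality
just proved forces $k(u_0)\ge\sqrt n\ln^3n$, and $k$ is nondecreasing.
\end{proof}

We now set aside the reserve. List $V$ as $v_1<v_2<\cdots$, and put
$$
R=\{p+1,\dots,2p\}\cup\{v_i: i>M\text{ and }\lfloor i/\sqrt n\rfloor\text{ is even}\},
\qquad F=V\setminus R .
$$
Each of $F$ and $R$ is a union of $O(\sqrt n)$ intervals.

\begin{lemma}\label{lem:cover}
If $t(u)\ge M$, then $u$ is covered by at least $t(u)/200$ leftward members of $F$. If
$t(u)\ge2M$, the same is true of $R$.
\end{lemma}

\begin{proof}
In either case the set in question has at least $k(u)/5$ members less than $u$, and these
form $O(\sqrt n)$ intervals. Apply Lemma~\ref{lem:box} to each of these intervals, with
the positions $I=(q(u),n]$. Since $|I|\ge(n-u)/2$, the number of members less than $u$
that cover $u$ is at least
$$
\frac{k(u)(n-u)}{20\,n}-O(m).
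$$
Now $k(u)+(n-u)\ge|V|-1\ge0.4\,n$, so the larger of $k(u)$ and $n-u$ is at least $n/5$.
The count is therefore at least $t(u)/100-O(m)\ge t(u)/200$.
\end{proof}

Let $A_1$ be the set of leftward members of $F$ that are at most $n-M$, and let
$X_1=X_0\setminus A_1$. Then $f_1(u)$ is $f_0(u)$ plus the number of members of $A_1$
that cover $u$.

\begin{lemma}\label{lem:first}
Every mover $u\le n-M$ other than $p+1,\dots,2p$ has $f_1(u)\ge0$.
\end{lemma}

\begin{proof}
If $u\le p$, then $f_0(u)=1-u$, and $1,\dots,u-1$ lie in $A_1$ and cover $u$. So $f_1(u)=0$.

Suppose that $u>2p$ and $k(u)\ge M$. Then $t(u)\ge M$, and Lemmas~\ref{lem:initial}
and~\ref{lem:cover} give
$$
f_1(u)\ge t(u)/200-t(u)/1000-O(m)>0 .
$$

Suppose finally that $u>2p$ and $k(u)<M$. Then $u<n^{0.6}$ by Lemma~\ref{lem:initial}.
Exactly $k(u)-p$ members of $F$ are less than $u$, and those that fail to cover $u$ lie
in a small box. By Lemma~\ref{lem:initial} again,
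$$
f_1(u)\ge(2p-1-k(u))+(k(u)-p)-O(n^{0.2})>0 .\qedhere
$$
\end{proof}

Let $A_2$ be the set of rightward movers with $f_1\ge0$, and let $B$ be the set of the
other rightward movers. The numbers $p+1,\dots,2p$ are leftward, so Lemma~\ref{lem:first}
shows that $B\subseteq(n-M,n]$. Put $X_2=X_1\setminus A_2$. The rightward members of
$X_2$ are exactly the members of $B$, and $X_2$ contains every leftward member of $R$.

\begin{lemma}\label{lem:second}
Every mover $u$ has $f_2(u)\le0$.
\end{lemma}

\begin{proof}
If $u\le2p$, then no tail precedes $u^+$, so no rightward mover covers $u$.

If $2p<u\le n^{0.6}$, then the members of $B$ that cover $u$ lie in a small box. So do
those of $p+1,\dots,2p$ that fail to cover $u$. Hence $f_2(u)\le-p+O(n^{0.2})<0$.

If $n^{0.6}<u<n-n^{0.6}$, then $t(u)\ge\sqrt n\ln^3n$ by Lemma~\ref{lem:initial}. By
Lemma~\ref{lem:cover}, $f_2(u)\le|B|-t(u)/200<0$.

Now let $u\ge n-n^{0.6}$. If no member of $B$ exceeds $u$, then none covers $u$ and we
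are done. Otherwise let $b$ be the least member of $B$ that exceeds $u$. Every other
member of $B$ that covers $u$ also covers $b$. A leftward mover that covers $b$ but not
$u$ is at least $u$ and has position greater than $q(b)$, so such movers lie in a small
box. Therefore
$$
f_2(u)\le f_2(b)+O(n^{0.2}).
$$
The heads of the $2p$ largest numbers follow all the tails. These numbers are thus
rightward and are covered by no leftward mover, so they belong to $A_2$ and exceed $b$.
Those that fail to cover $b$ lie in a small box. Since $f_1(b)<0$, we get
$f_2(b)\le-2p+O(n^{0.2})$, and so $f_2(u)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $A_1$ we have $f_0\le0\le f_1$, by the definition of $V$ and Lemma~\ref{lem:first}. On
$A_2$ we have $f_1\ge0\ge f_2$, by the definition of $A_2$ and Lemma~\ref{lem:second}. So
Lemma~\ref{lem:sweep} lets us sweep $A_1$ and then $A_2$. By Lemma~\ref{lem:second} and
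Corollary~\ref{cor:finish}, we can then sort $\pi_{X_2}$. The total number of steps is at
most $|A_1|+|A_2|+|X_2|=n-L$, which matches the lower bound in (\ref{eq:EW}).
\end{proof}

\section{Conclusions}\label{sec:final}

Although homing can last $2^{n-1}-1$ steps, choosing blindly takes at most $n\ln n+O(n)$
steps in expectation from any start, and we know the expectation exactly. Choosing well
comes within a factor $\frac32$ of the Ulam distance for every permutation, and attains
it for almost every permutation, in four sweeps.

We have not found the limiting distribution of $(N-n\ln n)/n$ for a random starting
permutation; Corollary~\ref{cor:random} shows only that these variables are tight. Nor do
we know whether $\opt(\pi)$ can be computed in polynomial time for every $\pi$. It would
also be pleasant to have an explanation for the appearance of the Quicksort average.

\section{Appendix}

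This appendix contains the proofs of Lemmas~\ref{lem:box}, \ref{lem:slope} and~\ref{lem:ends}.

\begin{proof}[Proof of Lemma~\ref{lem:box}]
The number $\beta$ of entries in the box is hypergeometric with mean $\alpha$. By the
Chernoff bounds for this distribution \cite[Theorem 2.10]{JLR}, with probability
$1-O(n^{-5})$ we have $\beta=\alpha+O(\sqrt{\alpha\ln n}+\ln n)$. This gives the first
assertion, and also $\sqrt\beta=\sqrt\alpha+O(\sqrt{\ln n})$.

Given $\beta$, the entries of the box are in uniformly random order. Let $\Lambda$ be the
length of their longest increasing subsequence and $\mu$ its conditional median. Then
$\mu=2\sqrt\beta+O(\beta^{1/6})$ by \cite{BDJ}, and Talagrand's inequality
\cite[Section 7.1]{T} says that
$$
\Pr(|\Lambda-\mu|\ge x\mid\beta)\le4\exp\left(-\frac{x^2}{4(\mu+x)}\right)\qquad(x>0).
$$
So $\Lambda=2\sqrt\beta+O(\beta^{1/4}\sqrt{\ln n}+\ln n)$ with probability $1-O(n^{-5})$,
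which gives the second assertion. There are at most $n^4$ boxes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
For an interval of indices $[i,j]$, of length $\ell=j-i$, put
$$
a=\pi^{-1}(s_j)-\pi^{-1}(s_i),\qquad b=s_j-s_i,\qquad g=\sqrt{ab/n},\qquad r=\tfrac12\ln(a/b).
$$
Thus $a=\sqrt n\,ge^{r}$ and $b=\sqrt n\,ge^{-r}$. The box strictly between $s_i$ and
$s_j$ has $\alpha=g^2+O(1)$, and by maximality its longest increasing subsequence has
length exactly $\ell-1$. Hence $\ell=2g+O(\sqrt{g\ln n}+\ln n)$. For a suitable constant
$C$, it follows that whenever $\ell\ge C\ln n$,
\begin{equation}\label{eq:g}
\ell/4\le g\le\ell\qquad\text{and}\qquad 2g=\ell\,(1+O(\delta_\ell)),
\quad\text{where }\delta_\ell=\sqrt{(\ln n)/\ell}.
\end{equation}

Bisect $[0,L+1]$ repeatedly, as evenly as possible, for as long as both halves have length
at least $C\ln n$. Call the intervals that arise {\em pieces}. If a piece is split into
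halves with parameters $g_1,r_1$ and $g_2,r_2$, then $a$ and $b$ add, so
$$
g^2=(g_1+g_2)^2+2g_1g_2\,(\cosh(r_1-r_2)-1).
$$
By (\ref{eq:g}), this forces $|r_1-r_2|=O(\delta_\ell^{1/2})$. Also $r$ lies between
$r_1$ and $r_2$, and $r=0$ for the whole interval $[0,L+1]$. Summing a geometric series
over the pieces that contain a given piece of length $\ell$, we find that it has
$|r|=O(\delta_\ell^{1/2})$. So for every piece, $a$ and $b$ both equal
$$
\tfrac12\ell\sqrt n\,\big(1+O(\delta_\ell^{1/2})\big)
=\tfrac12\ell\sqrt n+O\big((\ell\sqrt n)^{3/4}m^{1/4}\big).
$$
In particular $a$, $b$ and $\ell\sqrt n$ are $O(m)$ for a minimal piece.

An arbitrary interval of indices can be divided into pieces, at most two from each
generation, together with at most two parts of minimal pieces. Adding the errors, which
again form a geometric series, proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
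By Lemmas~\ref{lem:box} and~\ref{lem:slope}, we may assume that $s_1$ and $\pi^{-1}(s_1)$
are $O(m)$. The expected number of entries with position at most $5p$ and value $O(m)$,
or the other way around, is $O(pm/n)=o(1)$. Together with its mirror image, this proves
the first part for every longest increasing subsequence.

For the second part we will use many scales, each of which gives the subsequence an
independent chance of straying to the desired side of the diagonal.

\medskip\noindent{\em Geodesics.}
Generate $\pi$ from $n$ independent uniform points in $[0,\sqrt n]^2$, with positions
given by the ranks of the $x$-coordinates and values by the ranks of the $y$-coordinates.
Give the points independent uniform labels in $[0,1]$. If $z$ is strictly below and to
the left of $z'$, consider the longest increasing chain of points in the open rectangle
between them, breaking ties in favor of the largest sum of labels. The {\em geodesic} from
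$z$ to $z'$ is the polygonal path from $z$ to $z'$ through this chain. In the coordinates
$\tau=(x+y)/2$ and $\xi=x-y$, it is the graph of a continuous function $\xi(\tau)$.

The part of a geodesic between any two of its points, vertices or not, is the geodesic
between those points. So two geodesics that meet twice coincide in between. Consequently,
if one geodesic has smaller $\xi$ than another at two times, then its $\xi$ is no larger
at every time in between.

Our subsequence is given by the geodesic $\Gamma$ from $(0,0)$ to $(\sqrt n,\sqrt n)$.
This choice is symmetric under the mirror image, so it suffices to find $s$. By the
Chernoff bounds, with high probability each point $(x,y)$ has position $x\sqrt n+O(m)$ and
value $y\sqrt n+O(m)$. In that case an anchor has $d=\xi\sqrt n+O(m)$.
Lemma~\ref{lem:slope} then shows that consecutive vertices of $\Gamma$ are at distance
$O(\ln n)$, and that $\xi=O(\tau^{3/4}\ln^{1/4}n+\ln n)$ along $\Gamma$. Thus with high
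probability
\begin{equation}\label{eq:cone}
|\xi|\le\tau^{0.9}\quad\text{at all points of $\Gamma$ with }\tau\ge\ln^4n .
\end{equation}

\medskip\noindent{\em One scale.}
Consider a Poisson process of intensity 1 in the plane, with labels as before. Let $K$ be
a large integer and $T>K^8$. We claim that with probability at least $\frac12-o(1)$, as
$K\to\infty$ and uniformly in $T$, the geodesic from $(0,0)$ to $(T,T)$ has $\xi\le-K$ at
some time $\tau\le K^8$. By the symmetry between $x$ and $y$, it is enough to show that
the event that $|\xi|\le K$ for all $\tau\le K^8$ has probability $o(1)$.

The Poisson form of \cite[Theorem 1.2]{BDJ} says that the longest chain in a square of
side $\sigma$ has mean $2\sigma-(1.77\ldots+o(1))\sigma^{1/3}$ and variance
$O(\sigma^{2/3})$. On the event in question, the part of the geodesic with $\tau\le K^8$
has at least as many points as any chain in $[0,K^8-K]^2$. By Chebyshev's inequality,
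there is such a chain with at least $2K^8-K^3$ points, with probability $1-o(1)$.

On the same event, this part of the geodesic is covered by the squares
$$
[\,jK^4-K,\ (j+1)K^4+K\,]^2,\qquad 0\le j<K^4 .
$$
The longest chain in each square has mean at most $2K^4-K^{4/3}$ and variance
$O(K^{8/3})$, and only consecutive squares overlap. So the sum of these lengths has mean
at most $2K^8-K^{16/3}$ and variance $O(K^{20/3})$. With probability $1-o(1)$ it is less
than $2K^8-K^5$. The two estimates are incompatible, and the claim follows.

\medskip\noindent{\em Many scales.}
Fix an integer $w$. Put $\tau_0=\ln^4n$ and $\tau_{i+1}=\tau_i^{100}$, and let
$$
z_i=(\tau_i+\tau_i^{0.9},\ \tau_i-\tau_i^{0.9})\qquad(0\le i\le w).
$$
Let $\gamma_i$ be the geodesic from $z_i$ to $z_{i+1}$. The square $[0,2\tau_w]^2$ has
area $o(n)$. By the Poisson approximation to the binomial, our points in this square can
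be coupled with a Poisson process so that the two agree with high probability. For the
Poisson process, $\gamma_0,\dots,\gamma_{w-1}$ are independent, since they are determined
by disjoint rectangles.

The rectangle between $z_i$ and $z_{i+1}$ is the image of a square $[0,T]^2$, with
$T\sim\tau_{i+1}$, under a map
$$
(x,y)\mapsto z_i+(\lambda x,\ y/\lambda),\qquad
\lambda=1+O(\tau_{i+1}^{-0.1})=1+O(\tau_i^{-10}).
$$
This map preserves area, order and straight lines. Apply the claim with
$K=\lceil\tau_i\rceil$. With probability at least $\frac12-o(1)$, the geodesic $\gamma_i$
has a point at which
$$
\xi\le2\tau_i^{0.9}-K+O(K^8\tau_i^{-10})\le-\tau_0/2 .
$$
So with probability at least $1-2^{-w}-o(1)$, some $\gamma_i$ has such a point.

By (\ref{eq:cone}), $\Gamma$ has smaller $\xi$ than $\gamma_i$ at both ends of
$\gamma_i$. Hence $\Gamma$ also has $\xi\le-\tau_0/2$ at some time $\tau\le\tau_w$, and
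therefore at one of the two neighboring vertices. This vertex is an anchor $s$ with
$$
s=O(\tau_w\sqrt n)\le n^{0.55}\qquad\text{and}\qquad
d(s)\le-\tfrac12\sqrt n\ln^4n+O(m)\le-\sqrt n\ln^3n .
$$
Since $w$ was arbitrary, such an anchor exists with high probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the
longest increasing subsequence of random permutations, {\em J. Amer. Math. Soc.} 12
(1999), 1119--1178.

\bibitem{BGHH} R. Basu, S. Ganguly, A. Hammond and M. Hegde, Interlacing and scaling
exponents for the geodesic watermelon in last passage percolation, {\em Comm. Math. Phys.}
393 (2022); arXiv:2006.11448.

\bibitem{BSS} R. Basu, S. Sarkar and A. Sly, Coalescence of geodesics in exactly solvable
models of last passage percolation, {\em J. Math. Phys.} 60 (2019), 093301.

\bibitem{D} P. Diaconis, {\em Group Representations in Probability and Statistics},
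Institute of Mathematical Statistics, 1988.

\bibitem{DG} P. Diaconis and R. L. Graham, Spearman's footrule as a measure of disarray,
{\em J. Roy. Statist. Soc. Ser. B} 39 (1977), 262--268.

\bibitem{EW} S. Elizalde and P. Winkler, Sorting by placement and shift, {\em Proc. 20th
ACM--SIAM Symposium on Discrete Algorithms} (2009), 68--75; arXiv:0809.2957.

\bibitem{GP} M. Guay-Paquet and T. K. Petersen, The generating function for total
displacement, {\em Electron. J. Combin.} 21(3) (2014), P3.37.

\bibitem{HS} A. Hammond and S. Sarkar, Modulus of continuity for polymer fluctuations and
weight profiles in Poissonian last passage percolation, {\em Electron. J. Probab.} 25 (2020).

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, {\em Random Graphs}, Wiley, 2000.

\bibitem{J} K. Johansson, Transversal fluctuations for increasing subsequences on the
plane, {\em Probab. Theory Related Fields} 116 (2000), 445--456.

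\bibitem{K} D. E. Knuth, {\em The Art of Computer Programming, Vol.~3: Sorting and
Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{Mc} G. McKinley, {\em A Problem in Card Shuffling}, undergraduate thesis,
University of California, Davis, 2015.

\bibitem{P} J. Parlett, Fixed point homing shuffles, {\em Discrete Math. Theor. Comput.
Sci.} 27:1 (2025), \#9.

\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric inequalities in
product spaces, {\em Publ. Math. IH\'ES} 81 (1995), 73--205.

\end{thebibliography}

\end{document}
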